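\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Metric for radial viscous flows with vacuum]{A Lipschitz metric for radial compressible viscous flows with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q35, 35A02; Secondary: 35B35, 76N10}
\keywords{Compressible Navier--Stokes equations, viscous shallow water, vacuum, uniqueness, Lipschitz metric}

\begin{abstract}
We consider radially symmetric weak solutions of the compressible Navier--Stokes equations with viscosity proportional to the density in dimension $n=2,3$. These include the viscous shallow water equations. Global weak solutions with vacuum have been available since 2008, but only through compactness arguments. We prove that they are unique among radial solutions, provided that the initial velocity and the logarithmic gradient of the initial density have finite moments of order $n+1/(\gamma-1)$, where $\gamma$ is the adiabatic exponent. The data may be large, the center of symmetry belongs to the domain, and vacuum regions may open and close. No energy or entropy inequality is assumed. The proof produces a metric, built on the Wasserstein distance, in which the solution depends Lipschitz continuously on its data.
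\end{abstract}
\maketitle

\section{Introduction}

We are concerned with radially symmetric weak solutions of the degenerate compressible Navier--Stokes equations
\begin{subequations}\label{eq:NS}
\begin{align}
\rho_t+\dv(\rho\bu)&=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma&=\dv(\rho D\bu),
\end{align}
\end{subequations}
in $\Omega=\{x\in\R^n\mid |x|<L\}$, $0<L\le\infty$, with an impermeable wall if $L<\infty$. Here $D\bu$ is the symmetric gradient, and throughout
\begin{equation}\label{eq:range}
n=2,\quad \gamma>1,\qquad\text{or}\qquad n=3,\quad 1<\gamma<3.
\end{equation}
For $n=\gamma=2$ this is the viscous shallow water system, $\rho$ being the depth. Radial symmetry means that $\rho=\rho(t,r)$ and $\bu=u(t,r)x/r$, where $r=|x|$. Our aim is to show that such a solution is determined by its data even if dry regions are present, and to find a metric $d$ for which
\[
d\big((\rho_1,u_1)(t),(\rho_2,u_2)(t)\big)\le C\,d\big((\rho_1,u_1)(0),(\rho_2,u_2)(0)\big).
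\]

The weak theory of \eqref{eq:NS} rests on the entropy of Bresch and Desjardins \cite{BD}, which bounds $\nabla\sqrt\rho$ in $L^2$, and on the compactness theorem of Mellet and Vasseur \cite{MV}. Guo, Jiu, and Xin \cite{GJX} constructed global radial weak solutions in a ball, with vacuum allowed; see also \cite{GLX}. Existence without symmetry is due to Vasseur and Yu \cite{VY} and to Li and Xin \cite{LX}. None of these constructions yields uniqueness.

The uniqueness theorems we know of require a regular solution. This is the case for the relative entropy method \cite{BNV,Has2}. On an interval, Li, Li, and Xin \cite{LLX} proved short time uniqueness for regular data with a vacuum point or a vacuum interval. They also showed that the vacuum disappears in finite time and that the velocity gradient then blows up, so a regular solution cannot be expected to last. Large radial regular solutions have recently been obtained for densities that are positive in the interior of the fluid. See Chen, Zhang, and Zhu \cite{CZZ1,CZZ2} for far field vacuum and for a drop with a free surface, and the introduction of \cite{HLM} for the work of Huang, Meng, and Zhang and further references.

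These results do not cover the collision of two rings of fluid or the collapse of a dry hole at the center. At a vacuum the momentum equation loses both its time derivative and its viscosity. The center adds a second difficulty, since there the entropy does not even bound the density.

Our approach comes from the work of Carrillo, Grunert, and Holden \cite{CGH} on the Camassa--Holm equation. They take the pseudo-inverse of a cumulative distribution function as an unknown and compare two solutions at equal values of the cumulative variable. The resulting Wasserstein distance does not satisfy a closed estimate, so they add the $L^2$ distances of the velocity and of a suitable power of the pressure. We apply this idea to the mass. Fix $M=\int_0^L\rho r^{n-1}dr>0$, and let
\begin{equation}\label{eq:FX}
F(t,r)=\int_0^r\rho(t,y)y^{n-1}dy,\qquad X(t,\eta)=\sup\{r\mid F(t,r)<\eta\},\quad 0<\eta<M.
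\end{equation}
On $\{\rho>0\}$ put $z=\rho_r/\rho$, and let $w=u+z$ be the effective velocity of \cite{BD}. The new unknowns are
\begin{equation}\label{eq:new}
h=\rho\circ X,\qquad U=u\circ X,\qquad Z=z\circ X,\qquad W=U+Z.
\end{equation}
A dry ring is now a jump of $X$, and a dry hole means that $X(t,0+)>0$. We shall see that every radial weak solution satisfies
\begin{equation}\label{eq:sys}
X_t=W-Z,\qquad W_t=-\gamma h^{\gamma-1}Z.
\end{equation}

Define
\begin{equation}\label{eq:q}
q=n+\frac1{\gamma-1},
\end{equation}
and let $\D$ be the set of radial pairs $(\rho,u)$ of mass $M$ with $\rho\ge0$, $\sqrt\rho\in H^1(\Omega)$, and
\begin{equation}\label{eq:moment}
N(\rho,u)=\int_0^L\big(|u|^q+|z|^q\big)\rho\, r^{n-1}dr<\infty.
\end{equation}
Velocities that agree almost everywhere on $\{\rho>0\}$ are identified. With norms taken in $L^2(0,M)$, we equip $\D$ with the metric
\begin{equation}\label{eq:metric}
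d\big((\rho_1,u_1),(\rho_2,u_2)\big)=\norm{X_1-X_2}+\norm{W_1-W_2}+\norm{h_1^{\gamma-1}-h_2^{\gamma-1}}.
\end{equation}
Up to normalization, the first term is the quadratic Wasserstein distance between $\rho_1$ and $\rho_2$. It may be infinite if $L=\infty$. Radial weak solutions are defined in Definition \ref{def:weak}, and the following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range} and let $T>0$. For initial data in $\D$, the system \eqref{eq:NS} has at most one radial weak solution on $[0,T]$. Such a solution stays in $\D$, and its density is bounded and continuous on $[0,T]\times\overline\Omega$. Any two radial weak solutions with data in $\D$ satisfy
\[
d\big((\rho_1,u_1)(t),(\rho_2,u_2)(t)\big)\le C\,d\big((\rho_1,u_1)(0),(\rho_2,u_2)(0)\big),\qquad 0\le t\le T,
\]
where $C$ depends only on $n,\gamma,L,M,T$ and an upper bound for \eqref{eq:moment} at time zero.
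\end{theorem}

For shallow water, $q=3$. The part of \eqref{eq:moment} concerning $z$ says that $\rho^{1/q}\in W^{1,q}(\Omega)$, and it does not restrict the shape of the vacuum set. For instance, in a ball one may take any bounded $u_0$ and $\rho_0=\phi^q$, where $\phi$ is an arbitrary nonnegative radial Lipschitz function. We neither use nor reprove existence, for which we refer to \cite{GJX}. Condition \eqref{eq:moment} is imposed on the data only. It is stronger than finite entropy, which corresponds to the exponent $2$, and the theorem leaves that case open. It also makes no claim about non-radial solutions with radial data.

Some ingredients are classical. The monotonicity in Lemma \ref{lem:mono} is the radial form of McCann's displacement convexity \cite{McC,AGS}, and the use of time differences follows the theory of monotone operators \cite{Bre}. For smooth flows, $L^p$ estimates that exploit the damping of the effective velocity appear in \cite{Has1,CZZ1}. The new steps are to obtain such estimates for arbitrary weak solutions, and to compare two solutions whose vacuum regions differ, up to and including the center.

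Concerning notation, $\delta f=f_1-f_2$, and $\norm{\cdot}_p$ is the norm of $L^p(0,M)$, with the index dropped if $p=2$. Integrals without limits are taken over $(0,M)$ with respect to $\eta$. The positive constants $c$ and $C$ may change at each occurrence. We abbreviate
\begin{equation}\label{eq:abbr}
b=\gamma-1=\frac1{q-n},\qquad R=X^{n-1},\qquad Y=\frac{X^n}n,\qquad g=hR,\qquad\kappa=\gamma h^b,
\end{equation}
and note that $qb=1+nb$.

\section{Formal ideas: the transformation for smooth flows}

This section serves as motivation only. Let $\rho$ be smooth and positive. From $F_r=\rho r^{n-1}$ and $F_t=-\rho ur^{n-1}$ we get
\[
X_t=U,\qquad Y_\eta=\frac1h,\qquad Z=Rh_\eta=g_\eta-\frac{n-1}X.
\]
Adding the gradient of the mass equation to the momentum equation cancels the viscous term and leaves $w_t+uw_r=-\gamma\rho^bz$. This is \eqref{eq:sys}. For two solutions, an integration by parts gives
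\[
\frac12\frac d{dt}\norm{\delta X}^2+\int\Big(\frac{(\delta g)^2}{g_1g_2}+(n-1)\frac{(\delta X)^2}{X_1X_2}\Big)=\int\delta X\,\delta W.
\]
Thus the Wasserstein estimate dissipates the \emph{relative} differences of the densities and of the radii, however small these quantities are.

The estimate is not closed, because $\delta W_t$ contains $h^b\delta Z$, which involves one more derivative of $\delta h$. To control it we turn to
\[
h_t=-h^2(RU)_\eta=h^2(R^2h_\eta-RW)_\eta.
\]
This equation is parabolic, and the evolution of $\norm{\delta(h^b)}^2$ dissipates precisely $\norm{h^b\delta Z}^2$. It remains to absorb the error terms. If $Z\in L^q$, then the density is nearly constant on balls of radius comparable to $h^{1/(q-n)}$. Gaining a derivative on such a ball costs the factor $h^{-1/(q-n)}$, and the weight $h^b$ pays for it when $q$ is given by \eqref{eq:q}.

\section{Rigorous transformation: radial weak solutions}

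A \emph{state} is a radial pair $(\rho,u)$ of mass $M$ with $\rho\ge0$, $\sqrt\rho\in H^1(\Omega)$, and $\sqrt\rho\,u\in L^2(\Omega)$. We write $\bz=zx/r$, so that $\sqrt\rho\,\bz=2\nabla\sqrt\rho$.

\begin{definition}\label{def:weak}
A measurable pair $(\rho,u)$ is a radial weak solution on $[0,T]$ with initial state $(\rho_0,u_0)$ if it is a state for almost every $t$,
\[
K=\operatorname*{ess\,sup}_{0<t<T}\int_\Omega\rho(u^2+z^2)\,dx<\infty,\qquad\nabla\rho^\gamma\in L^1((0,T)\times\Omega),
\]
and
\begin{gather}
\iint(\rho\varphi_t+\rho\bu\cdot\nabla\varphi)\,dx\,dt+\int_\Omega\rho_0\varphi(0)\,dx=0,\label{eq:mass}\\
\begin{split}
\iint\big(\rho\bu\cdot\Phi_t+\rho\bu\otimes(\bu+\bz):\nabla\Phi+\rho^\gamma\dv\Phi&+\rho\bu\cdot\Delta\Phi\big)\,dx\,dt\\
&+\int_\Omega\rho_0\bu_0\cdot\Phi(0)\,dx=0
\end{split}\label{eq:mom}
\end{gather}
for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ and $\Phi\in C_c^\infty([0,T)\times\Omega;\R^n)$.
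\end{definition}

This is the usual reading \cite{MV,GJX} of the viscous stress, namely $\rho D\bu=D(\rho\bu)-\rho\bu\otimes\bz$ for radial fields. The condition on $\nabla\rho^\gamma$ follows from Sobolev's inequality if $n=2$ or $\gamma\le2$. In all cases it follows from the standard entropy bound $\nabla\rho^{\gamma/2}\in L^2((0,T)\times\Omega)$.

The density of a state is continuous for $r>0$, and $|\sqrt{\rho(r')}-\sqrt{\rho(r)}|^2\le C\int_r^{r'}y^{1-n}dy$. Combined with the finite mass, this gives $\rho\le C(1+\log^+(1/r))$ if $n=2$ and $\rho\le C(1+1/r)$ if $n=3$. By \eqref{eq:range},
\begin{equation}\label{eq:kappa}
2\kappa\le\frac{n-1}{X^2}+C,
\end{equation}
where $C$ depends only on $n,\gamma,L,M$ and $\norm Z$. For a state in $\D$ we have $(\rho^{1/q})_r=\rho^{1/q}z/q$ on $\{\rho>0\}$. Since $q>n$, H\"older's inequality yields
\begin{equation}\label{eq:morrey}
|\rho(r)^{1/q}-\rho(r')^{1/q}|\le C\norm Z_q|r-r'|^{1-n/q}.
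\end{equation}
In particular, $\rho$ is then bounded in terms of $M$, $L$, and $\norm Z_q$.

\subsection{The new system}
Recall that $F(X(\eta))=\eta$ and that $X$ pushes Lebesgue measure forward to $\rho r^{n-1}dr$.

\begin{lemma}\label{lem:state}
For every state, $g$ extends to an absolutely continuous function on $[0,M]$, positive almost everywhere, with
\[
g(0)=0,\qquad g_\eta=Z+\frac{n-1}X,\qquad g(F(r))=\rho(r)r^{n-1}.
\]
If $g(M)>0$, then $L<\infty$ and $X(M-)=L$. As measures on $(0,M)$,
\begin{equation}\label{eq:dX}
dX=\frac{d\eta}g+dS,
\end{equation}
where $S\ge0$ is concentrated on $\{g=0\}$. On $\{g>0\}$ we have $Y_\eta=1/h$ and $Rh_\eta=Z$.
\end{lemma}

\begin{proof}
By the bounds preceding \eqref{eq:kappa}, $\rho r^{n-1}\to0$ as $r\to0$, and $1/X\in L^1(0,M)$. Let $\tilde g(\eta)=\int_0^\eta(Z+(n-1)/X)$. A change of variables gives
\[
\tilde g(F(r))=\int_0^r(\rho y^{n-1})_y\,dy=\rho(r)r^{n-1}.
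\]
Taking $r=X(\eta)$ shows that $\tilde g=g$. The push-forward property gives $g>0$ almost everywhere. If $X(M-)<L$, then $\rho$ vanishes beyond $X(M-)$, so $g(M)=0$. If $L=\infty$, then $g(M)=\lim_{r\to\infty}\rho r^{n-1}=0$ because the mass is finite.

The measure $dX$ is the image under $F$ of Lebesgue measure on $\{0<F<M\}$, and $F_r=g\circ F$. Hence $dX=d\eta/g$ on $\{g>0\}$, which is \eqref{eq:dX}. The last two identities follow from the chain rule.
\end{proof}

Now let $(\rho,u)$ be a radial weak solution. By \eqref{eq:mass}, after a change on a null set of times, $\rho$ is weakly continuous with values in $L^2(\Omega)$ and $\rho(0)=\rho_0$. For every $t$ it has mass $M$ and obeys the same bound on $\nabla\sqrt\rho$; if $L=\infty$, the first claim uses a cutoff and $\rho\bu\in L^\infty(0,T;L^1)$. By equicontinuity in $r$, the density is jointly continuous for $r>0$. Moreover, $F$ is continuous on $[0,T]\times[0,L]$, where $[0,\infty]$ is the compactified half-line, and $F_t=-\rho ur^{n-1}$.

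Let $\omega\in C_c^\infty(0,M)$ have primitive $\Theta$. From $X(t,\eta)=\int_0^L\mathbf 1_{\{F(t,r)<\eta\}}dr$ we obtain
\[
\int\omega\,(X(t)-X(0))=\int_0^L\big(\Theta(F(0,r))-\Theta(F(t,r))\big)dr=\int_0^t\!\!\int\omega U\,dt'.
\]
Thus $X_t=U$.

Next take $\Phi=\phi(t,r)x/r$ with $\phi$ smooth and supported in $[0,T)\times(0,L)$, so that $\Delta\Phi=\nabla\dv\Phi$. Subtracting \eqref{eq:mass} with $\varphi=\dv\Phi$ from \eqref{eq:mom} gives
\[
\iint\big(w\phi_t+uw\phi_r-\gamma\rho^bz\phi\big)\rho r^{n-1}dr\,dt+\int_0^Lw_0\phi(0)\rho_0r^{n-1}dr=0.
\]
We insert $\phi=\chi(t)\omega(F)$ with $\chi\in C_c^\infty([0,T))$. This is justified by mollification: $\phi$ is compactly supported in $[0,T)\times(0,L)$, $\phi_r$ is continuous, and $\phi_t\in L^2$, while $\rho w\in L^2_{\rm loc}$ and $\rho uw\in L^1_{\rm loc}$ there. The terms containing $\omega'$ cancel, since $F_t+uF_r=0$. What remains is $W_t=-\kappa Z$ with initial value $W_0$. Finally, $\kappa Z$ is integrable because $\nabla\rho^\gamma$ is. We have proved the following.

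\begin{proposition}\label{prop:sys}
For a radial weak solution, $X-X_0$ is Lipschitz continuous in time with values in $L^2(0,M)$, $W\in W^{1,1}(0,T;L^1(0,M))$, $W(0)=W_0$, and \eqref{eq:sys} holds.
\end{proposition}

We use the continuous representative of $W$ and put $U(t)=W(t)-Z(t)$. This defines the velocity at every time.

\subsection{Monotonicity}
Call $j\in C^2(\R)$ \emph{admissible} if it is even and convex, $j(0)=0$, and $j''$ is bounded.

\begin{lemma}\label{lem:mono}
Consider two states with $\delta X\in L^2$. For admissible $j$,
\begin{equation}\label{eq:monoj}
\int\delta Z\,j'(\delta X)\ge(n-1)\int\frac{\delta X\,j'(\delta X)}{X_1X_2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:mono2}
\int\delta Z\,\delta X\ge c\int\big((\delta\log h)^2+(\delta\log X)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:state}, $\delta Z=\delta g_\eta+(n-1)\delta X/(X_1X_2)$. By \eqref{eq:dX},
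\[
-\delta g\;d(\delta X)=\frac{(\delta g)^2}{g_1g_2}\,d\eta+g_2\,dS_1+g_1\,dS_2\ge0.
\]
The chain rule for functions of bounded variation \cite[Theorem 3.96]{AFP} gives $d(j'(\delta X))=\theta\,d(\delta X)$. Here $\theta=j''(\delta X)$ away from the jumps, and $\theta$ is a difference quotient of $j'$ at the jumps, so $\theta\ge0$. If $\eta_1<\eta_2$ are continuity points of $X_1$ and $X_2$, then
\[
\int_{\eta_1}^{\eta_2}\delta g_\eta\,j'(\delta X)\,d\eta\ge\Big[\delta g\,j'(\delta X)\Big]_{\eta_1}^{\eta_2}+\int_{\eta_1}^{\eta_2}\theta\,\frac{(\delta g)^2}{g_1g_2}\,d\eta.
\]

The boundary term at $\eta_1$ tends to zero as $\eta_1\to0$, since $g_i(0)=0$ and $\delta X$ is bounded near $0$. If $L<\infty$, the limit of the boundary term at $M$ is nonnegative. Indeed, $g_1(M)>g_2(M)$ forces $X_1(M-)=L\ge X_2(M-)$, and likewise with the indices exchanged. If $L=\infty$, then $g_i\le C(M-\eta)^{1/2}$ near $M$. As $\delta X\in L^2$, the boundary term tends to zero along some sequence $\eta_2\to M$. This proves \eqref{eq:monoj}.

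For $j(y)=y^2/2$ we have $\theta=1$. Then \eqref{eq:mono2} follows from $(y_1-y_2)^2/(y_1y_2)\ge(\log y_1-\log y_2)^2$ and $\log h=\log g-(n-1)\log X$.
\end{proof}

\subsection{Propagation of $L^q$ bounds: moment conditions}

\begin{lemma}\label{lem:j}
Let $j$ be admissible. Assume that $j'$ is bounded, or that $W_t\in L^\infty(0,T;L^2)$. Then, for almost every $t$,
\begin{equation}\label{eq:jU}
\int j(U(t))+(n-1)\int_0^t\!\!\int\frac{Uj'(U)}{X^2}\,dt'\le\int j(U_0)+\int_0^t\!\!\int j'(U)W_t\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
For $k>0$ let $V^k(t)=(X(t+k)-X(t))/k$. By \eqref{eq:sys} and \eqref{eq:monoj}, applied to $j(\cdot/k)$,
\begin{equation}\label{eq:Vk}
\frac d{dt}\int j(V^k)+(n-1)\int\frac{V^kj'(V^k)}{X(t)X(t+k)}\le\int j'(V^k)\frac{W(t+k)-W(t)}k.
\end{equation}
To estimate the initial value, put $v(t)=(X(t)-X_0)/t$, which is bounded in $L^2$. Using first \eqref{eq:monoj} and then convexity, we find
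\[
\frac d{dt}\int t\,j(v)=\int\big(j(v)+j'(v)(W-Z-v)\big)\le\int\big(j(v)+j'(v)(W-Z_0-v)\big)\le\int j(W-Z_0).
\]
Hence
\[
\int j(V^k(0))\le\frac1k\int_0^k\!\!\int j(W(t)-Z_0)\,dt.
\]
Under either assumption, the right-hand side tends to $\int j(U_0)$ as $k\to0$.

Now integrate \eqref{eq:Vk} in time and let $k\to0$. We have $V^k\to U$ in $L^2$ of both variables, and $V^k(t)\to U(t)$ in $L^2$ for almost every $t$. The difference quotient of $W$ converges to $W_t$ in $L^1$, and in $L^2$ under the second assumption. Fatou's lemma handles the second term on the left.
\end{proof}

\begin{proposition}\label{prop:Lq}
If the initial state is in $\D$, then
\[
\norm{U(t)}_q^q+\norm{W(t)}_q^q\le e^{Ct}\big(\norm{U_0}_q^q+\norm{W_0}_q^q\big)
\]
for almost every $t$, where $C$ depends only on $n,\gamma,L,M$, and $K$.
\end{proposition}

\begin{proof}
For $\lambda>0$ define $j$ by $j(0)=0$ and $j'(y)=q\lambda\tanh(|y|^{q-2}y/\lambda)$. This function is admissible, $j'$ is bounded, and $j(y)\uparrow|y|^q$ as $\lambda\to\infty$. Since $j'(y)/y^{q-1}$ decreases for $y>0$, we also have $yj'(y)\le qj(y)$.

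Convexity and evenness give
\[
j'(W)(U-W)\le j(U)-j(W),\qquad -j'(U)W\le j(W)-j(U)+Uj'(U).
\]
As $W_t=\kappa(U-W)$, these inequalities and \eqref{eq:kappa} imply
\[
j'(U)W_t+j'(W)W_t\le2\kappa\,Uj'(U)\le(n-1)\frac{Uj'(U)}{X^2}+Cj(U).
\]
Add the identity $\int j(W(t))=\int j(W_0)+\int_0^t\int j'(W)W_t\,dt'$ to \eqref{eq:jU}. The singular terms, which are finite by \eqref{eq:jU}, cancel. We are left with
\[
\int\big(j(U(t))+j(W(t))\big)\le\int\big(j(U_0)+j(W_0)\big)+C\int_0^t\!\!\int j(U)\,dt'.
\]
Apply Gronwall's lemma and let $\lambda\to\infty$.
\end{proof}

\emph{From now on all initial states are in $\D$.} By lower semicontinuity, $\norm{W(t)}_q$ and $\norm{Z(t)}_q$ are bounded for all $t\in[0,T]$, so the solution stays in $\D$. By \eqref{eq:morrey}, the density is bounded and continuous on $[0,T]\times[0,L]$. If $L=\infty$, it tends to zero uniformly as $r\to\infty$, because $g$ is bounded. Consequently $W_t\in L^\infty(0,T;L^2)$.

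The map $(t,r)\mapsto(t,F(t,r))$ is a continuous surjection between compact spaces, and $\rho$ vanishes on each fiber that is not a point. Therefore $h$ extends continuously to $[0,T]\times[0,M]$, with $\rho=h\circ F$. In particular,
\begin{equation}\label{eq:ends}
h(t,0)>0\ \Rightarrow\ X(t,0+)=0,\qquad h(t,M)>0\ \Rightarrow\ X(t,M-)=L<\infty.
\end{equation}
The set $\{h>0\}$ is henceforth understood relative to $[0,M]$. On this set $h$ is locally absolutely continuous in $\eta$, also at $\eta=0$. Indeed, $Y\ge c\eta$ gives $|h_\eta|\le C|Z|\eta^{1/n-1}$, which is integrable since $q>n$.

\subsection{The differentiability of $h$}

\begin{lemma}\label{lem:h}
The functions $\log h-\log h_0$ and $\log X-\log X_0$ belong to $H^1(0,T;L^2)$. For almost every $t$ the following holds. If $\varphi$ is locally absolutely continuous on $\{h(t)>0\}$, $|\varphi|\le Ch^\gamma$, and $R\varphi_\eta\in L^2$, then
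\begin{equation}\label{eq:ibp}
\int\frac\varphi h\,(\log h)_t=\int R\varphi_\eta U.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mono2}, applied to the times $t$ and $0$, both functions lie in $L^\infty(0,T;L^2)$. Applied to the times $t+k$ and $t$, it gives
\[
\frac12\frac d{dt}\norm{V^k}^2+\frac c{k^2}\int\Big(\log^2\frac{h(t+k)}{h(t)}+\log^2\frac{X(t+k)}{X(t)}\Big)\le\norm{V^k}\operatorname*{ess\,sup}\norm{W_t}.
\]
Since $V^k$ is bounded in $L^2$, integration in time proves the first claim.

On a closed rectangle contained in $\{h>0\}$ we have $Y_\eta=1/h$ and $Y_t=RU$, and hence
\[
(RU)_\eta=-\frac{(\log h)_t}h\in L^2.
\]
If the rectangle touches $\eta=0$ or $\eta=M$, then $Y$ is constant along that side by \eqref{eq:ends}, so $RU$ vanishes there. Countably many rectangles cover $\{h>0\}$. Thus, for almost every $t$, \eqref{eq:ibp} holds whenever $\varphi$ has compact support in $\{h(t)>0\}$.

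In general, replace $\varphi$ by $\varphi\zeta(h/\varepsilon)$, where $\zeta$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. The term containing $\zeta'$ is bounded by $C\varepsilon^b\norm Z\norm U$. The others converge by dominated convergence.
\end{proof}

\begin{corollary}\label{cor:bounds}
The quantities $\norm{U(t)}_q$, $\norm{Z(t)}_q$, and $\norm{h(t)}_\infty$ are bounded on $[0,T]$ in terms of $n,\gamma,L,M,T$, and $N(\rho_0,u_0)$ only.
\end{corollary}

\begin{proof}
Let $\Pi=b^{-1}\int h^b$. Taking $\varphi=h^\gamma$ in \eqref{eq:ibp} gives $\Pi'=\int\kappa ZU=-\int UW_t$. Lemma \ref{lem:j} with $j(y)=y^2/2$ then yields
\[
\tfrac12\norm{U(t)}^2+\Pi(t)\le\tfrac12\norm{U_0}^2+\Pi(0).
\]
Moreover, $\frac d{dt}\big(\frac12\norm W^2+\Pi\big)=-\int\kappa Z^2\le0$. So $K$ is bounded in terms of the data. Now use Proposition \ref{prop:Lq} and \eqref{eq:morrey}.
\end{proof}

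\section{The right metric: solutions with different vacuum regions}

For the rest of the paper we fix two radial weak solutions with data in $\D$ and $d<\infty$ at time zero. Then $\delta X\in L^2$ at all times. By Corollary \ref{cor:bounds}, all constants below have the dependence stated in Theorem \ref{thm:main}. Put
\[
H=h_1+h_2,\qquad s=\frac{h_1-h_2}{h_1+h_2},\qquad\tau=\frac{Y_1-Y_2}{Y_1+Y_2},\qquad\psi=|s|+|\tau|,
\]
and
\[
f=|U_1|+|U_2|+|Z_1|+|Z_2|.
\]
Then $H\le C$, $\psi\le2$, and $\norm f_q\le C$. Note also that
\begin{equation}\label{eq:tanh}
s=\tanh\big(\tfrac12\delta\log h\big),\qquad\tau=\tanh\big(\tfrac n2\delta\log X\big).
\end{equation}
Three integrals will appear repeatedly:
\[
D=\int\psi^2,\qquad B=\int H^{2b}(\delta Z)^2,\qquad P=\int H^{2b}\psi^2f^2.
\]
The first is dissipated by the estimate for $X$, and the second by the estimate for $h$. The third collects the error terms. In Lemma \ref{lem:interp} we show that, for every $\varepsilon>0$,
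\begin{equation}\label{eq:interp}
P\le\varepsilon B+C_\varepsilon D.
\end{equation}

We do not differentiate $\norm{\delta(h^b)}^2$ itself. Its derivative contains products such as $R_1h_{2,\eta}$, which are out of control if one solution has a hole at the center and the other does not. Instead, we decouple the two solutions wherever they are far apart. Let $\chi$ be smooth and even, $0\le\chi\le1$, with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Define
\begin{equation}\label{eq:E}
E=\Lambda H^{2b}s^2+(1-\Lambda)\big(h_1^{2b}+h_2^{2b}\big),\qquad\Lambda=\chi(10s)\chi(\tau).
\end{equation}
The cutoff in $\tau$ is active only on the set
\[
\mathcal N=\big\{|s|\le\tfrac1{20},\ |\tau|\ge\tfrac14\big\}.
\]
Differentiating it produces factors $1/X_i$. The next lemma shows that they are harmless.

\begin{lemma}\label{lem:N}
On $\mathcal N$ we have $\min(X_1,X_2)\ge cH^b$.
\end{lemma}

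\begin{proof}
Let $\eta\in\mathcal N$ and $A=H(\eta)$. Then $h_i(\eta)\in[\frac{19}{40}A,\frac{21}{40}A]$. By Lemma \ref{lem:osc}, there is $c>0$ such that
\[
\tfrac{18}{40}A\le h_i\le\tfrac{22}{40}A\qquad\text{on }[\eta-cA^{qb},\eta]\cap[0,M].
\]
If $\eta\le cA^{qb}$, then \eqref{eq:ends} gives $Y_i(\eta)=\int_0^\eta h_i^{-1}$. This implies $|\tau(\eta)|\le\frac1{10}$, a contradiction. Hence $\eta>cA^{qb}$, and $Y_i(\eta)\ge cA^{qb-1}=cA^{nb}$.
\end{proof}

\begin{lemma}\label{lem:equiv}
We have $c\,(\delta(h^b))^2\le E\le C\big((\delta(h^b))^2+(\delta X)^2\big)$.
\end{lemma}

\begin{proof}
The quantities $|\delta(h^b)|$ and $H^b|s|$ are comparable, and so are $h_1^{2b}+h_2^{2b}$ and $H^{2b}$. This gives the lower bound. It also gives the upper bound where $\Lambda=1$ or $|s|\ge\frac1{40}$. The remaining points lie in $\mathcal N$, where $|\delta X|\ge c\max(X_1,X_2)\ge cH^b$ by Lemma \ref{lem:N}.
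\end{proof}

\section{Lipschitz estimates in the new metric}

All differential inequalities in this section concern absolutely continuous functions of time and hold almost everywhere.

\subsection{Lipschitz estimates for $X$}
By \eqref{eq:sys},
\[
\frac12\frac d{dt}\norm{\delta X}^2=\int\delta X\,\delta W-\int\delta X\,\delta Z.
\]
According to \eqref{eq:mono2} and \eqref{eq:tanh}, the last integral is at least $cD$. This proves the following.

\begin{lemma}\label{lem:X}
There is $c_1>0$ such that $\frac d{dt}\norm{\delta X}^2+c_1D\le\norm{\delta X}^2+\norm{\delta W}^2$.
\end{lemma}

\subsection{Lipschitz estimates for $W$}
We have $\delta W_t=-\gamma\big(h_1^b\,\delta Z+\delta(h^b)Z_2\big)$. Therefore $|\delta W_t|\le CH^b(|\delta Z|+\psi f)$, and Young's inequality gives the next lemma.

\begin{lemma}\label{lem:W}
We have $\frac d{dt}\norm{\delta W}^2\le\frac18B+P+C\norm{\delta W}^2$.
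\end{lemma}

\subsection{Lipschitz estimates for $h$}
Regard $E$ as a function of $h_1,h_2,\tau$, and put $\varphi_i=h_i^2\,\partial E/\partial h_i$. Outside the support of $\Lambda$ we have $\varphi_i=2bh_i^{2b+1}$, so that $|R_i\varphi_{i,\eta}|\le CH^{2b}f$.

On the support of $\Lambda$, the densities $h_1,h_2$ are comparable, and so are the radii $X_1,X_2$. In particular, $R_i|h_{k,\eta}|\le Cf$ there for all $i,k$. On this set $\varphi_i$ equals $H^{2b+1}$ times a smooth function of $(s,\tau)$. Its derivative in $\tau$, like that of $E$, vanishes outside $\mathcal N$. By \eqref{eq:tanh}, $Y_{i,\eta}=1/h_i$, and $X_{i,t}=U_i$,
\[
HR_i|\tau_\eta|\le\frac C{X_i},\qquad|\tau_t|\le\frac{Cf}{X_i}\qquad\text{on the support of }\Lambda.
\]
With Lemma \ref{lem:N} we conclude that, almost everywhere,
\begin{equation}\label{eq:rough}
|R_i\varphi_{i,\eta}|\le C\big(H^{2b}f+H^b\mathbf 1_{\mathcal N}\big),\qquad|E_\tau\tau_t|\le CH^bf\,\mathbf 1_{\mathcal N}.
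\end{equation}

Furthermore, $|\varphi_i|\le Ch_i^{2b+1}\le Ch_i^\gamma$, and $\varphi_i$ is locally absolutely continuous on $\{h_i>0\}$. Only the point $\eta=0$ needs a comment. If $|s(0)|>\frac1{20}$, then $\Lambda=0$ near that point. Otherwise $\tau(\eta)\to-s(0)$ as $\eta\to0$, so $\chi(\tau)=1$ near it. Thus $\varphi_i$ may be used in \eqref{eq:ibp}.

The function $E$ is smooth in the variables $\log h_i$ and $\log X_i$, with bounded first derivatives on the range of the solutions. By Lemma \ref{lem:h}, $\int E$ is absolutely continuous in time, and
\begin{equation}\label{eq:dE}
\frac d{dt}\int E=\int J,\qquad J=R_1\varphi_{1,\eta}U_1+R_2\varphi_{2,\eta}U_2+E_\tau\tau_t.
\end{equation}
We claim that
\begin{equation}\label{eq:J}
J\le-\tfrac14H^{2b}(\delta Z)^2+C\big((\delta W)^2+H^{2b}\psi^2f^2+\psi^2\big),
\end{equation}
and we distinguish two regions.

\emph{The region where $|s|>\frac1{40}$ or $|\tau|>\frac14$.} Here $\psi\ge\frac1{40}$. By \eqref{eq:rough} and $|\delta Z|\le f$,
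\[
|J|+H^{2b}(\delta Z)^2\le C(H^{2b}f^2+1)\le C\psi^2(H^{2b}f^2+1),
\]
which implies \eqref{eq:J}.

\emph{The region where $|s|\le\frac1{40}$ and $|\tau|\le\frac14$.} Here $E$ agrees with $H^{2b}s^2$, and the same holds for all derivatives. Hence $E_\tau=0$ and
\[
\varphi_1=H^{2b+1}\omega(s),\qquad\varphi_2=H^{2b+1}\omega(-s),\qquad\omega(s)=\tfrac12(1+s)^2\big(s+(b-1)s^2\big).
\]
For any smooth function $\vartheta$,
\begin{equation}\label{eq:hom}
\big(H^{2b+1}\vartheta(s)\big)_\eta=H^{2b}\Big(\big((2b+1)\vartheta-s\vartheta'\big)H_\eta+\vartheta'\,\delta h_\eta\Big).
\end{equation}
In this region $R_1/R_2=1+O(|\tau|)$, so that
\[
R_i\,\delta h_\eta=\delta Z+O(\psi f),\qquad R_iH_\eta=O(f).
\]
Since $\omega(0)=0$ and $\omega'(0)=\frac12$, formula \eqref{eq:hom} gives
\[
R_1\varphi_{1,\eta}=H^{2b}\big(\tfrac12\delta Z+O(\psi f)\big).
\]
The even function $\omega(s)+\omega(-s)$ vanishes to second order at $0$. Hence \eqref{eq:hom} also gives
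\[
|R_2(\varphi_1+\varphi_2)_\eta|\le CH^{2b}\psi\big(|\delta Z|+\psi f\big).
\]
Finally, $U_1-(R_2/R_1)U_2=\delta W-\delta Z+O(\psi f)$. Therefore
\begin{align*}
J&=\Big(U_1-\frac{R_2}{R_1}U_2\Big)R_1\varphi_{1,\eta}+U_2R_2(\varphi_1+\varphi_2)_\eta\\
&\le H^{2b}\big(\delta W-\delta Z+O(\psi f)\big)\big(\tfrac12\delta Z+O(\psi f)\big)+CH^{2b}\psi f\big(|\delta Z|+\psi f\big).
\end{align*}
Young's inequality and $H\le C$ yield \eqref{eq:J}.

Inserting \eqref{eq:J} in \eqref{eq:dE}, we arrive at the last estimate.

\begin{lemma}\label{lem:E}
We have $\frac d{dt}\int E+\frac14B\le C\big(\norm{\delta W}^2+P+D\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariance of $\D$ and the assertions on the density were established after Proposition \ref{prop:Lq}. Add Lemmas \ref{lem:W} and \ref{lem:E}, and use \eqref{eq:interp} with $\varepsilon$ so small that the terms in $B$ have a nonpositive sum. This gives
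\[
\frac d{dt}\Big(\norm{\delta W}^2+\int E\Big)\le C_1D+C\norm{\delta W}^2.
\]
By Lemma \ref{lem:X}, the function
\[
\mathcal L=\frac{C_1}{c_1}\norm{\delta X}^2+\norm{\delta W}^2+\int E
\]
satisfies $\mathcal L'\le C\mathcal L$. By Lemma \ref{lem:equiv}, it is comparable to the square of the distance \eqref{eq:metric}. Gronwall's lemma now proves the Lipschitz estimate.

If the data coincide, then $X_1=X_2$ and $W_1=W_2$ at all times. The first identity gives $\rho_1=\rho_2$, and then the second gives $u_1=u_2$ almost everywhere on $\{\rho_1>0\}$.
\end{proof}

\appendix
\section{Local oscillation and the weighted interpolation inequality}

We prove here the two estimates at fixed time that were used above. The first says that a density of size $A$ needs a mass of order $A^{qb}$ in order to change appreciably.

\begin{lemma}\label{lem:osc}
Consider a state in $\D$, and let $0<\varepsilon<1$. There is $c_\varepsilon>0$, depending only on $\varepsilon,n,\gamma$, and a bound for $\norm Z_q$, such that for all $A>0$ and $\eta,\eta'\in[0,M]$,
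\[
h(\eta)\le A,\quad|\eta-\eta'|\le c_\varepsilon A^{qb}\quad\Longrightarrow\quad|h(\eta)-h(\eta')|\le\varepsilon A.
\]
\end{lemma}

\begin{proof}
Suppose that $h(\eta)\le A$ and $|h(\eta)-h(\eta')|>\varepsilon A$. The interval with endpoints $h(\eta)$ and $h(\eta')$ then contains an interval $[\beta,\beta+\varepsilon A/2]\subset[\varepsilon A/2,2A]$. Since $\rho=h\circ F$ is continuous, there are radii $r<r'$, with $F(r)$ and $F(r')$ between $\eta$ and $\eta'$, such that $\rho\ge\beta$ on $[r,r']$ and $\{\rho(r),\rho(r')\}=\{\beta,\beta+\varepsilon A/2\}$.

With constants depending on $\varepsilon$, we obtain $|\rho(r)^{1/q}-\rho(r')^{1/q}|\ge cA^{1/q}$. By \eqref{eq:morrey}, this implies $r'-r\ge cA^b$. Consequently,
\[
|\eta-\eta'|\ge F(r')-F(r)\ge\frac{\varepsilon A}{2n}(r'-r)^n\ge cA^{1+nb}=cA^{qb}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:interp}
The inequality \eqref{eq:interp} holds at every time.
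\end{lemma}

\begin{proof}
Let $0<\sigma\le\sigma_0$. The constants in this proof do not depend on $\sigma$. For $y\in[0,M]$ with $H(y)>0$, put
\[
\ell(y)=\sigma H(y)^{qb},\qquad I(y)=[y-\ell,y+\ell]\cap[0,M],\qquad I^*(y)=[y-3\ell,y+3\ell]\cap[0,M].
\]
By Lemma \ref{lem:osc}, we may fix $\sigma_0$ such that $3\ell\le M$ and
\begin{equation}\label{eq:flat}
|h_i-h_i(y)|\le\tfrac1{40}H(y)\qquad\text{on }I^*(y),\quad i=1,2.
\end{equation}
In particular, $H$ and $\ell$ are comparable on $I^*(y)$ to their values at $y$. Define $m$ by $\frac1m=\frac12-\frac1q$, and put $G=|\delta Z|+\psi f$. We first prove that
\begin{equation}\label{eq:local}
\norm\psi_{L^m(I)}\le C\ell^{-1/q}\norm\psi_{L^2(I^*)}+C\sigma^{1/n-1/q}\norm G_{L^2(I^*)},
\end{equation}
where $\ell$, $I$, and $I^*$ are evaluated at $y$.

(i) Assume that $|s(y)|\ge\frac12$. By \eqref{eq:flat}, $\frac25\le\psi\le2$ on $I^*$. Then \eqref{eq:local} holds without its last term.

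(ii) Assume that $|s(y)|<\frac12$. By \eqref{eq:flat}, both $h_1$ and $h_2$ are comparable to $H(y)$ on $I^*$. We estimate $s$ and $\tau$ in turn.

Let $R_*=\min(R_1,R_2)$. If, say, $R_*=R_2$, then
\[
R_*\,\delta h_\eta=\delta Z-\Big(1-\frac{R_2}{R_1}\Big)Z_1,\qquad0\le1-\frac{R_2}{R_1}\le C|\tau|.
\]
This way of splitting a difference, with the smaller coefficient kept in front, is used throughout \cite{CGH}. Since $Hs_\eta=\delta h_\eta-sH_\eta$ and $R_*|H_\eta|\le f$, it follows that $HR_*|s_\eta|\le CG$. If $\eta_*$ is the left endpoint of $I^*$, then $Y_i(\eta)\ge c(\eta-\eta_*)/H(y)$ on $I^*$. Therefore
\begin{equation}\label{eq:seta}
(\eta-\eta_*)^{1-1/n}|s_\eta|\le CH(y)^{-1/n}G\qquad\text{on }I^*.
\end{equation}

Regard $s$ as a radial function on a ball of $\R^n$ through $|x|^n=\eta-\eta_*$. Because $q>n$, we have $H^1\subset L^m$ on this ball. The length of $I^*$ lies between $3\ell$ and $6\ell$, so scaling gives
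\[
\norm s_{L^m(I^*)}\le C\ell^{-1/q}\Big(\norm s_{L^2(I^*)}+\ell^{1/n}\norm{(\eta-\eta_*)^{1-1/n}s_\eta}_{L^2(I^*)}\Big).
\]
Now $\ell^{1/n-1/q}=\sigma^{1/n-1/q}H(y)^{1/n}$. By \eqref{eq:seta}, $\norm s_{L^m(I^*)}$ is thus bounded by the right-hand side of \eqref{eq:local}.

We turn to $\tau$. For $0<\eta'<\eta$ in $I^*$,
\[
|\delta Y(\eta)|\le|\delta Y(\eta')|+\frac C{H(y)}\int_{\eta'}^\eta|s|,
\]
while $(Y_1+Y_2)(\eta)$ is at least $(Y_1+Y_2)(\eta')$ and at least $c(\eta-\eta')/H(y)$. Hence
\[
|\tau(\eta)|\le|\tau(\eta')|+\frac C{\eta-\eta'}\int_{\eta'}^\eta|s|.
\]
If $y>3\ell$, take $\eta\in I$ and average over $\eta'\in[y-3\ell,y-2\ell]$. This gives $\sup_I|\tau|\le C\ell^{-1/2}\norm\psi_{L^2(I^*)}$. If $y\le3\ell$, then $0\in I^*$, and $Y_i(0+)=0$ by \eqref{eq:ends}. Letting $\eta'\to0$ in the estimate for $\delta Y$ gives $|\tau(\eta)|\le C\eta^{-1}\int_0^\eta|s|$. Hardy's inequality then yields $\norm\tau_{L^m(I)}\le C\norm s_{L^m(I^*)}$. In both cases \eqref{eq:local} follows.

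It remains to sum the local estimates. By H\"older's inequality, $\int_I\psi^2f^2\le\norm f_q^2\norm\psi_{L^m(I)}^2$. Multiply by $H(y)^{2b}$, and use \eqref{eq:flat}, \eqref{eq:local}, and the identity $H(y)^{2b}\ell^{-2/q}=\sigma^{-2/q}$. The result is
\begin{equation}\label{eq:sum}
\int_{I(y)}H^{2b}\psi^2f^2\le C\sigma^{-2/q}\int_{I^*(y)}\psi^2+C\sigma^{2/n-2/q}\int_{I^*(y)}H^{2b}G^2.
\end{equation}
By the comparability of $\ell$ noted after \eqref{eq:flat}, every $\eta$ with $H(\eta)>0$ satisfies
\[
\int_{\{y\,\mid\,\eta\in I(y)\}}\frac{dy}{\ell(y)}\ge c,\qquad\int_{\{y\,\mid\,\eta\in I^*(y)\}}\frac{dy}{\ell(y)}\le C.
\]
Integrating \eqref{eq:sum} against $dy/\ell(y)$ over $\{H>0\}$, a set of full measure, we obtain
\[
P\le C\sigma^{-2/q}D+C\sigma^{2/n-2/q}(B+P).
\]
Since $P$ is finite and $q>n$, a sufficiently small $\sigma$ gives \eqref{eq:interp}.
\end{proof}

\end{document}
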